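\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{thm*}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\Pt}{P_{\rm top}}
\newcommand{\id}{\mathrm{id}}

\title[Deformations with constant pressure function]{Deformations of Anosov Diffeomorphisms with Constant Pressure Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study how much of an area-preserving Anosov diffeomorphism of the two-torus is determined by the pressure function of its geometric potential. Our main result is an infinite-dimensional deformation of such maps, with H\"older derivative and pairwise not $C^1$ conjugate, along which the pressure function is constant while the Lyapunov exponents of infinitely many periodic orbits vary independently. In contrast, an open and dense set of H\"older potentials admits no such deformation. We also answer a question of Rodriguez Hertz in its original $C^\infty$ form: a smooth map is determined by its pressure function only if it is smoothly conjugate to an automorphism.
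\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an area-preserving Anosov diffeomorphism of $\T^2$, and write $D_uT$ for its derivative along the unstable bundle. By results of Franks \cite{Fr} and Newhouse \cite{Ne}, there is a homeomorphism $h$ with $h\circ L=T\circ h$, where $L$ is the hyperbolic automorphism homotopic to $T$. Within a homotopy class, then, only the smooth classification is at issue. For $C^\infty$ maps it is due to de la Llave, Marco and Moriy\'on \cite{LMM}: a conjugacy between two such maps is $C^\infty$ once it matches the Lyapunov exponents of all periodic orbits.

A far more economical invariant, which needs no matching of orbits, is the \emph{pressure function} of the geometric potential $\phi_T^u=-\log|D_uT|$,
$$
t\longmapsto \Pt(T,t\phi^u_T)=\sup_\mu\Big\{h_\mu(T)+t\int\phi^u_T\,d\mu\Big\},\qquad t\in\R,
$$
where $\mu$ ranges over the invariant probability measures. It records the topological entropy, the entropy of area, and the whole multifractal spectrum of Lyapunov exponents. Rodriguez Hertz asked if it records everything.

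\begin{question}[see \cite{E}]\label{q}
Must two homotopic $C^\infty$ area-preserving Anosov diffeomorphisms of $\T^2$ with the same pressure function be $C^\infty$ conjugate?
\end{question}

This is an instance of the multifractal rigidity problem of Barreira, Pesin and Schmeling \cite{BPS}. The answer is yes when one of the maps is linear \cite{E}. In the symbolic setting, Pollicott and Weiss \cite{PW} found uncountably many H\"older potentials on a full shift with a common pressure function, and non-rigid Markov measures are studied in \cite{BS,Na}. Potentials that are merely continuous are much more flexible \cite{KQ1,HLT}.

The work closest to ours is that of Kucherenko and Quas \cite{KQ}. As they do, we call a map $C^{1+H}$ if it is $C^{1+\alpha}$ for some $\alpha>0$. They prove the following realization theorem, which goes back to Cawley \cite{Ca}.

\begin{thm*}[{\cite[Theorem 1]{KQ}}]
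Given a hyperbolic automorphism $L$ of $\T^2$ and a H\"older function $\phi$ with $\Pt(L,\phi)=0$, there are a $C^{1+H}$ area-preserving Anosov diffeomorphism $T$ and a homeomorphism $h$ such that $h\circ L=T\circ h$ and $\phi^u_T\circ h$ is cohomologous to $\phi$.
\end{thm*}

Applying it to the potentials $x\mapsto\phi(kx)$, they obtain countably many $C^{1+H}$ maps with one pressure function, no two of them $C^1$ conjugate. They leave open both Question \ref{q} and the existence of an uncountable family. We settle these two problems. The first needs only a short argument, in which the covering $x\mapsto kx$ is applied to the map rather than to the potential.

\begin{thm}\label{thm:smooth}
Let $1<r\le\infty$ or $r=\omega$. Let $T$ be a $C^r$ area-preserving Anosov diffeomorphism of $\T^2$ whose periodic orbits do not all have the same positive Lyapunov exponent. Then there are infinitely many $C^r$ area-preserving Anosov diffeomorphisms, no two $C^1$ conjugate, that are homotopic to $T$ and have the pressure function of $T$.
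\end{thm}

These examples are finite covers of a single map, so they do not touch the substance of Question \ref{q}. One could still hope that the pressure function determines $T$ up to covers and time reversal, or at least up to countably many possibilities. The weakest statement of this kind is \emph{deformation rigidity}, as in the theorem of Guillemin and Kazhdan \cite{GK}: a continuous family with constant pressure function should be trivial. The analogous statement for the unmarked set of periodic exponents is immediate, because that set is countable. For unmarked spectra even local rigidity is now known in related settings, under a sparsity hypothesis \cite{DK,DDRO}.

Our main result is that deformation rigidity fails for the pressure function, and fails in infinitely many directions. Continuity of a family is understood through its geometric potentials, which are coordinates on Cawley's Teichm\"uller space.

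\begin{thm}\label{thm:main}
Let $L$ be a hyperbolic automorphism of $\T^2$ and let $N$ be sufficiently large. There are an open ball $B\subset\ell^1$ and, for $s=(s_k)\in B$, $C^{1+H}$ area-preserving Anosov diffeomorphisms $T_s=h_s\circ L^N\circ h_s^{-1}$ homotopic to $L^N$, such that:
\begin{itemize}
\item $\phi^u_{T_s}\circ h_s$ is cohomologous to a potential $\psi_s$, where $s\mapsto\psi_s$ is Lipschitz into $C^0(\T^2)$ and continuous into $C^\alpha(\T^2)$ for some $\alpha>0$;
\item $\Pt(T_s,t\phi^u_{T_s})$ is independent of $s$ for every $t\in\R$;
\item there are periodic points $p_1,p_2,\ldots$ of $L^N$ such that the positive Lyapunov exponent of $T_s$ at $h_s(p_k)$ is a non-constant affine function of $s_k$;
\item no two of the maps $T_s$ are $C^1$ conjugate.
\end{itemize}
\end{thm}

The rational span of the periodic exponents is countable, and it is unchanged by finite covers, iteration and time reversal. So the family contains continuum many maps, no two of which are related by these operations. To our knowledge, no non-trivial path of H\"older potentials with constant pressure function was known before, even on a shift of finite type.

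Such deformations are necessarily exceptional.

\begin{thm}\label{thm:rigid}
Let $L$ be a hyperbolic automorphism of $\T^2$ and let $0<\alpha\le1$. There is an open dense set $\mathcal U\subset C^\alpha(\T^2)$ with the following property. If $(\phi_s)_{s\in[0,1]}$ is a continuous path in $C^\alpha(\T^2)$ with $\phi_0\in\mathcal U$, and $\Pt(L,t\phi_s)$ is independent of $s$ for all $t$, then every $\phi_s$ is cohomologous to $\phi_0$.
\end{thm}

We outline the proof of Theorem \ref{thm:main}. Suppose that a potential had access to independent continuous noise at each time. A change in its value on one word could then be cancelled exactly, by rearranging the noise on other words of the same length. A system of finite entropy carries no such noise. We construct instead a H\"older function whose values along an orbit imitate independent noise at all scales. A cluster expansion shows that the errors of the imitation are small, and the contraction principle absorbs them into further rearrangements.

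The construction needs a large power of $L$ and gives a small H\"older exponent. We do not decide whether there are non-trivial deformations consisting of $C^\infty$ maps.

\section{Preliminary Results}

\subsection{Coding a High Power of an Automorphism}\label{sec:coding}

Let $\lambda>1$ be the modulus of the expanding eigenvalue of $L$. Fix a Markov partition $\{A_v\}_{v\in V}$ into small parallelograms whose sides lie in the stable and unstable manifolds of the origin \cite{AW}. Put $F=L^N$ and $b=\lambda^N$, with $N$ large. In Sections 2 and 3, the letter $C$ denotes constants that depend on $L$ and the partition but \emph{not on $N$}. Its value may change from line to line.

An \emph{edge} from $v$ to $v'$ is an admissible $N$-step itinerary from $A_v$ to $A_{v'}$. It corresponds to a strip crossing $A_v$ in the stable direction, which $F$ maps onto a strip crossing $A_{v'}$ in the unstable direction. By the Perron--Frobenius theorem, the number of edges from $v$ to $v'$ lies between $b/C$ and $Cb$. A \emph{word} is a finite path of edges, and its positions are called \emph{sites}. Let $(\Omega,\sigma)$ be the shift on bi-infinite paths, and let $\pi\colon\Omega\to\T^2$ be the finite-to-one coding of $F$.

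The words on the sites $[-m,m)$ correspond to parallelograms with disjoint interiors and both sides comparable to $b^{-m}$. Comparing areas shows that
\begin{equation}\label{eq:pack}
\text{a ball of radius $Cb^{-m}$ meets at most $C$ of these parallelograms.}
\end{equation}

An edge is \emph{extremal} if its strip is one of the two outermost in $A_v$, or if its image is one of the two outermost in $A_{v'}$. There are at most $4\#V$ such edges. Fix $o\in V$. Among the non-extremal edges choose disjoint \emph{classes}, all of the same cardinality $q\ge b/C$:
\begin{itemize}
\item six classes $\mathsf X,\mathsf H_0,\ldots,\mathsf H_4$ of edges from $o$ to $o$;
\item for each $v\in V$, a class $\mathsf S_v$ of edges from $v$ to $o$ and a class $\mathsf E_v$ of edges from $o$ to $v$.
\end{itemize}
The remaining non-extremal edges are \emph{blank}. We leave at least one blank edge from any vertex to any vertex.

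The \emph{type} of an edge is its class if it has one, the edge itself if it is extremal, and its pair of endpoints if it is blank. There are at most $C$ types. The \emph{skeleton} of a word is its sequence of types. Types determine endpoints, so the words with a given skeleton form a product set.

\subsection{Cutoff Functions}

Indicators of cylinders do not descend to the torus. We replace them by Cantor staircases, which differ from them only next to extremal edges. Put $\alpha_0=\log2/\log b$.

\begin{lem}\label{lem:cutoff}
There are $[0,1]$-valued functions $\theta^+$ of right-infinite paths and $\theta^-$ of left-infinite paths with the following properties.
\begin{itemize}
\item The value of $\theta^+$ depends only on the maximal initial run of extremal edges, and is $1$ if this run is empty. The same holds for $\theta^-$ and the final run.
\item Let $w$ be a skeleton placed on sites $[j,j+n)$ containing $0$. Define $\chi_w(\omega)=\theta^-(\ldots\omega_{j-1})\,\theta^+(\omega_{j+n}\ldots)$ if $\omega$ has skeleton $w$ on these sites, and $\chi_w(\omega)=0$ otherwise. Then $\chi_w$ descends to a function on $\T^2$ with $\alpha_0$-H\"older constant at most $C_N2^n$, where $C_N$ may depend on $N$.
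\end{itemize}
\end{lem}

\begin{proof}
The words of length $k$ starting at $v$ divide the unstable side of $A_v$ into intervals of generation $k$. Start with the continuous function that vanishes at the two endpoints, is linear on the two outermost intervals of generation one, and equals $1$ on the others. Inductively, modify it on each interval of generation $k$ where it is not constant. Keep the endpoint values, make it equal to their mean on all subintervals of generation $k+1$ but the two outermost, and interpolate linearly on those two.

The limit $\theta^+$ has the first property. It oscillates by at most $2^{1-k}$ on intervals of generation $k$, so it is $\alpha_0$-H\"older. Define $\theta^-$ likewise on the stable sides. On the parallelogram of a word with skeleton $w$, the function $\chi_w$ is a product of copies of $\theta^\pm$ compressed by at most $b^n$, and it vanishes on the boundary. These parallelograms have disjoint interiors and $b^{n\alpha_0}=2^n$, which gives the second property.
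\end{proof}

\subsection{A H\"older Function Imitating Independent Noise}\label{sec:noise}

Let $\delta_m=3\cdot10^{1-m}$. We shall choose $Cb^m$-Lipschitz functions $R_m\colon\T^2\to[0,1]$ for $m\ge1$ and set
$$
\Xi_m=\tfrac12+\sum_{k=1}^m\delta_kR_k,\qquad \xi=\lim_{m\to\infty}\Xi_m,\qquad \eta_m=\sum_{k>m}\delta_kY_k,
$$
where the $Y_k$ are independent and uniform on $[0,1]$. Then $\Xi_m$ is $Cb^m$-Lipschitz and $\xi$ is $\alpha_0$-H\"older. Both $\xi$ and $\Xi_m+\eta_m$ take values in $[\frac12,\frac{23}6]$. Since $0\le\eta_1\le\frac13$,
\begin{equation}\label{eq:flat}
\text{$\tfrac12+\eta_0$ has constant density $\tfrac13$ on $[1,3]$.}
\end{equation}

Let $x_m(\omega)$ be the centre of the parallelogram of $\omega_{-2m}\ldots\omega_{2m}$, and put $\xi_m(\omega)=\Xi_m(x_m(\omega))$. For a bounded continuous $f\colon\R\to\mathbb C$ define
$$
f^{(m)}(a)=\E f(a+\eta_m),\qquad \|f\|_m=\sup_{a\in\R}|f^{(m+1)}(a)|.
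$$
Note that $f^{(m)}$ is the average of $f^{(m+1)}$ over an interval of length $\delta_{m+1}$. Hence $\|f\|_m$ is non-decreasing in $m$, and $f^{(m)}$ is bounded by $\|f\|_m$ and is $10^m\|f\|_m$-Lipschitz. For a site $j$ and a \emph{level} $m$, write
$$
\langle f\rangle_{j,m}(\omega)=f^{(m)}(\xi_m(\sigma^j\omega)),\qquad
\Delta_{j,m}f=\langle f\rangle_{j,m}-\langle f\rangle_{j,m-1},
$$
with $\Delta_{j,0}f=\langle f\rangle_{j,0}$. For $m=0$ these are constants. For $m\ge1$ they depend only on the edges in the \emph{window} $[j-2m,j+2m]$. We call $[j-m,j+m)$ the \emph{core} of this window.

The sum in the next lemma has up to $(Cb)^{2m}$ terms, so the lemma gains a factor $b^{-m/2}$, uniformly over all test functions.

\begin{lem}\label{lem:noise}
The functions $R_m$ can be chosen so that the following holds for every $m\ge1$. Let $W\subset\Omega$ be the set of paths with prescribed edges outside $[-m,m)$ and prescribed types inside it. Let $I\subset[-5m,5m]\setminus\{0\}$ be a set of sites with levels $m_j\le2m$. Then for all bounded continuous $f_0$ and $(f_j)_{j\in I}$,
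$$
\Big|\sum_{\omega\in W}\Delta_{0,m}f_0\prod_{j\in I}\langle f_j\rangle_{j,m_j}\Big|
\le C^mb^{3m/2}\,\|f_0\|_m\prod_{j\in I}\|f_j\|_{m_j}.
$$
\end{lem}

\begin{proof}
We choose $R_m$ at random. Divide $\T^2$ into squares of side $1/\lceil b^m\rceil$. For each square $Q$ take a $Cb^m$-Lipschitz function $\rho_Q$ that equals $1$ on $Q$ and vanishes outside the concentric square of triple side. Put
$$
R_m=2\operatorname{dist}\Big(\sum_Qr_Q\rho_Q,\ \Z\Big),
$$
where the \emph{seeds} $r_Q$, over all squares of all levels, are independent and uniform on $[0,1]$. Each value $R_m(x)$ involves at most nine seeds. If $x\in Q$, then $R_m(x)$ is uniform on $[0,1]$ conditionally on all seeds other than $r_Q$.

\emph{Reduction to finitely many sums.} Normalize the norms on the right to be $1$, and write $x=x_m(\omega)$. An error of $C^mb^{-m/2}$ in each summand is admissible. We have $|\xi_{m-1}(\omega)-\Xi_{m-1}(x)|\le Cb^{-m/2}$, since the difference is zero for $m=1$ and at most $Cb^{-(m-1)}$ in general. So, with $G_0=f_0^{(m)}$ and $G_j=f_j^{(m_j)}$, we may replace the summand by
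$$
X_\omega=\Big(G_0(\Xi_m(x))-\int_0^1G_0(\Xi_{m-1}(x)+\delta_my)\,dy\Big)\prod_{j\in I}G_j(\xi_{m_j}(\sigma^j\omega)).
$$
Each $G_j$ is a $100^m$-Lipschitz map from $[0,4]$ to the unit disc. This class has a $b^{-m/2}$-net of cardinality at most $\exp(C^mb^{m/2})$, and we may take all $G_j$ from the net. Only the edges in $[-9m,9m]$ matter. Thus there remain at most $\exp(C^mb^{m/2})$ sums $\sum X_\omega$ to bound.

\emph{Recurrent paths.} Let $Q(\omega)$ be the square of level $m$ containing $x$. Call $\omega$ recurrent if its seed $r_{Q(\omega)}$ is involved in $\xi_{m_j}(\sigma^j\omega)$ for some $j\in I$. In that case $z=\pi(\omega)$ satisfies $d(F^jz,z)\le Cb^{-m}$.

If $|j|<m$, then $z$ is within $Cb^{-m}$ of one of the at most $Cb^m$ fixed points of $F^j$, because $\|(F^j-\id)^{-1}\|\le C$. If $|j|\ge m$, then at most $m$ of the edges in $[j-m,j+m)$ vary over $W$, and these edges locate $F^jz$, hence $z$, to within $Cb^{-m}$. By \eqref{eq:pack} there are at most $C^mb^m$ recurrent paths, and we discard them.

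\emph{The other paths.} If $\omega$ is not recurrent, then $X_\omega$ has mean zero as a function of $r_{Q(\omega)}$. It involves $k(\omega)\le Cm$ other seeds of level $m$. We decouple by a random colouring, a device familiar from \cite{BT}. Colour the squares of level $m$ red or blue by fair coin tosses. Let $E_\omega$ be the event that $Q(\omega)$ is red and the other $k(\omega)$ squares are blue. Then $\sum X_\omega$ is the average over colourings of
$$
\sum_\omega2^{k(\omega)+1}\mathbf 1_{E_\omega}X_\omega.
$$
Fix the colouring and all seeds except the red ones, and group the terms according to $Q(\omega)$. By \eqref{eq:pack}, we get a sum of at most $(Cb)^{2m}$ independent centred variables bounded by $C^m$. By Hoeffding's inequality, the expected maximum modulus over our finitely many sums is at most
$$
C^m\big((Cb)^{2m}\,C^mb^{m/2}\big)^{1/2}\le C^mb^{5m/4}.
$$
This bound survives averaging over the colouring and the remaining seeds. By Markov's inequality, the maximum exceeds $3^m$ times the bound with probability at most $3^{-m}$. As $\sum3^{-m}<1$, one choice of seeds works for all $m$.
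\end{proof}

From now on the functions $R_m$ are fixed as in Lemma \ref{lem:noise}.

\section{Deformations of potentials}

This section contains the construction at the level of potentials.

\begin{thm}\label{thm:pot}
If $N$ is large, there are potentials $\phi_s$, for $s$ near $0$ in $\ell^1$, that are bounded in $C^{\alpha_0}(\T^2)$ and Lipschitz in $s$ for the uniform norm, such that $\Pt(F,t\phi_s)$ is independent of $s$ for all $t\in\R$. Moreover, for each $k\ge1$ there is a periodic point $p_k$ such that the sum of $\phi_s-\phi_0$ over $k+4$ steps, a period of $p_k$, equals $2^{-k-4}s_k$.
\end{thm}

The proof occupies the next four subsections.

\subsection{Definition of the potentials}

For $n\ge3$ consider skeletons
$$
\mathsf S_v\,\mathsf X\,\mathsf H_{k_1}\cdots\mathsf H_{k_{n-3}}\,\mathsf E_{v'}
$$
of length $n$ and \emph{height} $l=k_1+\dots+k_{n-3}$. For each $n,v,v'$ and each integer $0\le l\le4(n-3)$, select one of them with $k_1\le\dots\le k_{n-3}$ and call it the \emph{control pattern} $w(n,v,v',l)$. The \emph{parameter patterns} are $w^*_k=\mathsf S_o\mathsf X\mathsf H_1\mathsf H_0^k\mathsf E_o$ for $k\ge1$. None of them is a control pattern. In any path, distinct occurrences of patterns are disjoint.

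Let $\mathcal G$ be the Banach space of families $g=(g_w)$, indexed by patterns, of real functions in the Sobolev space $H^2(\R)$, with norm
$$
\|g\|=\sum_w2^{|w|}\|g_w\|_{H^2}.
$$
We require $g_w$ to be supported in $[1,3]$ for control patterns and in $[0,4]$ for parameter patterns. We always assume $\|g\|\le1$. Then $|g_w|$ and $|g_w'|$ are at most $\|g_w\|_{H^2}\le\frac18$.

Place each pattern with its letter $\mathsf X$ at site $0$, and define
$$
\phi_g(x)=\sum_{k=0}^4k\,\chi_{\mathsf H_k}(x)+\chi_{\mathsf X}(x)\,\Psi_x^{-1}(\xi(x)),
\qquad \Psi_x=\id+\sum_w\chi_w(x)g_w.
$$
The last sum has at most one non-zero term. So $\Psi_x$ is an increasing diffeomorphism of $\R$ that preserves $[0,4]$ and has a $2$-Lipschitz inverse. By Lemma \ref{lem:cutoff} the potentials $\phi_g$ are bounded in $C^{\alpha_0}(\T^2)$, and $\|\phi_g-\phi_{\tilde g}\|_\infty\le\|g-\tilde g\|$.

Call a site of type $\mathsf X$ \emph{noisy}. The \emph{value} $\phi_g(\pi\sigma^j\omega)$ at a site $j$ lies in $[0,4]$. At a site that is not noisy it depends only on the skeleton, and it is zero for the types $\mathsf S_v$ and $\mathsf E_v$. At a noisy site it equals $\Phi_j(\xi(\pi\sigma^j\omega))$, where
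\begin{equation}\label{eq:Phi}
\Phi_j=\begin{cases}(\id+c_jg_w)^{-1}&\text{if $j$ lies in an occurrence of a pattern $w$,}\\ c_j\,\id&\text{otherwise.}\end{cases}
\end{equation}
Here $c_j\in[0,1]$ depends only on the runs of extremal edges adjacent to the occurrence in the first case, and to the site in the second.

\subsection{Partition measures}

Call a word $\omega_1\ldots\omega_n$ \emph{regular} if $\omega_1$ and $\omega_n$ are not extremal, and extend it to a path by blank edges. Form the sum of the values at the sites $1,\dots,n$, with one change. At a noisy site $j$, replace the argument of $\Phi_j$ by $\xi_m(\sigma^j\omega)+\eta_m$, where $m\ge0$ is maximal with $[j-2m,j+2m]\subset[1,n]$, and the variables $\eta_m$ at different sites are independent.

Let $Z_n^{v,v'}(g)$ be the sum of the laws of these random sums over all regular words of length $n$ from $v$ to $v'$. Thus $Z_n(g)$ is a matrix of finite measures on $\R$.

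The replacement changes the value at $j$ by at most $C(b^{-m}+10^{-m})$, so it changes the whole sum by a bounded amount. Also, every word becomes regular after adding one blank edge at each end. The usual formula for the pressure of a H\"older potential \cite{Bo} therefore gives
\begin{equation}\label{eq:pressure}
\Pt(F,t\phi_g)=\lim_{n\to\infty}\frac1n\log\sum_{v,v'}\int e^{ty}\,dZ_n^{v,v'}(g)(y).
\end{equation}

We shall keep every $Z_n$ exactly constant. Multiplying matrices of measures by convolution, define
$$
K_n=\sum_{k\ge1}(-1)^{k-1}\sum_{n_1+\dots+n_k=n}Z_{n_1}*\dots*Z_{n_k}.
$$
These are the renewal coefficients, or Boolean cumulants \cite{SW}, of the sequence $(Z_n)$. Since $K_n-Z_n$ is a function of $Z_1,\dots,Z_{n-1}$, it suffices to keep every $K_n$ constant. Let $D_n(g)$ be the matrix of distribution functions of the signed measures $q^{-n}(K_n(g)-K_n(0))$. Our goal is to solve $D_n(g)=0$ for all $n$. For $n\le2$ this is automatic.

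\begin{lem}\label{lem:support}
For $n\ge3$, $D_n(g)$ vanishes outside $J_n=[1,4n-9]$.
\end{lem}

\begin{proof}
Each entry of $K_n$ is a signed sum of laws of sums of $n$ values in $[0,4]$. Couple the sums for $g$ and for $0$ by using the same variables $\eta_m$. It is enough to show that both sums lie in $J_n$ whenever they differ.

If they differ, the two values differ at the noisy site of some pattern. For a control pattern both of these values lie in $[1,3]$, and the end sites of the pattern have value zero. So both sums lie in $[1,3+4(n-3)]$. A parameter pattern has at least five sites and contributes a total in $[1,5]$. So both sums lie in $[1,5+4(n-5)]\subset J_n$.
\end{proof}

The intervals $l+[1,3]$, $0\le l\le4(n-3)$, on which the control patterns act, cover precisely $J_n$. The next lemma measures the effect of changing one function $g_w$.

\begin{lem}\label{lem:sobolev}
Let $\gamma,\tilde\gamma$ be supported in $[0,4]$ with $H^2$ norms at most $\frac18$. For $\tau\in\R$ put
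$\varepsilon(\tau)=\|e^{i\tau(\id+\gamma)^{-1}}-e^{i\tau(\id+\tilde\gamma)^{-1}}\|_m$. Then
$$
\sup_\tau\varepsilon(\tau)+\Big\|\frac{1+\tau^2}{\tau}\,\varepsilon(\tau)\Big\|_{L^2(d\tau)}\le C^{m+1}\|\gamma-\tilde\gamma\|_{H^2}.
$$
\end{lem}

\begin{proof}
Let $\Lambda$ be the distribution function of $\eta_{m+1}$. As $\eta_{m+1}$ is a sum of independent uniform variables, $\Lambda$ is smooth and its first four derivatives are bounded by $C^{m+1}$. The variable $(\id+\gamma)^{-1}(a+\eta_{m+1})$ has distribution function $\Lambda(y+\gamma(y)-a)$. Hence $\varepsilon(\tau)=|\tau|\sup_a|\widehat{G_a}(\tau)|$, where
$$
G_a(y)=\Lambda(y+\gamma(y)-a)-\Lambda(y+\tilde\gamma(y)-a).
$$
This vanishes unless $y\in[0,4]$ and $a\in[-1,4]$. It is the product of $\gamma-\tilde\gamma$ and an average of values of $\Lambda'$. Since $H^2[0,4]$ is an algebra, $G_a$ and $\partial_aG_a$ have $H^2$ norms at most $C^{m+1}\|\gamma-\tilde\gamma\|_{H^2}$.

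The first bound now follows from $|\tau\widehat{G_a}(\tau)|\le\|G_a'\|_{L^1}$. The second follows from $\sup_a|\widehat{G_a}|\le\int_{-1}^4|\widehat{\partial_aG_a}|\,da$, by Minkowski's inequality and Plancherel's theorem.
\end{proof}

\subsection{The cluster expansion}

A \emph{bond} is a pair of consecutive sites in $[1,n]$. It is \emph{free} if neither of its edges is extremal. A concatenation of $k$ regular words is the same thing as one regular word together with a set of $k-1$ free bonds, which we call cuts.

Cutting does not alter any run of extremal edges. By Lemma \ref{lem:cutoff} it therefore has only two effects on the sum of values. It lowers the level at each noisy site until the window contains no cut. It also replaces $\Phi_j$ by the identity in each occurrence of a pattern that contains a cut.

Take Fourier transforms, and put $f_j=e^{i\tau\Phi_j}$ at the noisy sites of the uncut word. Write $f_j=f_j^0+f_j^1$, where $f_j^0$ is the function obtained when $g=0$. Outside occurrences of patterns, $f_j^1=0$. For a given set of cuts, the factor contributed by $j$ is
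$$
\sum_{m,\epsilon}\Delta_{j,m}f_j^\epsilon.
$$
Here $m$ runs over $0$ and the levels whose windows lie in $[1,n]$ and contain no cut. The value $\epsilon=0$ is always allowed, and $\epsilon=1$ is allowed if $j$ lies in an occurrence with no cut.

Multiply out, and sum over sets of cuts with the sign $(-1)^{k-1}$. A choice $(m_j,\epsilon_j)_j$ survives, with coefficient one, exactly when every free bond lies in a chosen window or in an occurrence with $\epsilon_j=1$.

We now resum. Let $U$ be the set of bonds that lie in a chosen window or are not free. Call an occurrence \emph{essential} if it contains a bond outside $U$. Since occurrences are disjoint, survival means that
\begin{equation}\label{eq:cover}
\text{every bond outside $U$ lies in an occurrence of a pattern,}
\end{equation}
and that $\epsilon_j=1$ in every essential occurrence. Summing over the other $\epsilon_j$ restores $f_j$. Put $f_j^*=f_j^1$ in essential occurrences and $f_j^*=f_j$ elsewhere.

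The set $U$ depends only on the skeleton and on the windows that are maximal under inclusion. Define a \emph{cluster} $\Gamma$ to be a regular skeleton on $[1,n]$ together with a family of windows in $[1,n]$, centred at noisy sites and none containing another, such that \eqref{eq:cover} holds. Its \emph{size} is $u=\#U$. Let $M$ be the set of centres. For a noisy site $j\notin M$, let $m_j$ be the largest level whose window lies inside a window of the family, or $0$ if there is none. The sum over the levels at such a site telescopes. We obtain $K_n^{v,v'}=\sum_\Gamma K_\Gamma$, summed over clusters of length $n$ from $v$ to $v'$, where
\begin{equation}\label{eq:cluster}
\int e^{i\tau y}\,dK_\Gamma(y)=e^{i\tau c(\Gamma)}\sum_\omega\ \prod_{j\in M}\Delta_{j,m_j}f_j^*\prod_{j\notin M}\langle f_j^*\rangle_{j,m_j}.
\end{equation}
The sum is over words with the skeleton of $\Gamma$, the products are over noisy sites, and $c(\Gamma)$ is the total value at the other sites.

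\begin{lem}\label{lem:gain}
Let $\Gamma$ have length $n$ and size $u\ge1$. For arbitrary bounded continuous functions $f_j^*$, the right side of \eqref{eq:cluster} has modulus at most
$$
q^n\,(Cb^{-1/216})^u\prod_j\|f_j^*\|_{m_j}.
$$
\end{lem}

\begin{proof}
At most $2u$ sites touch $U$, and each carries at most $Cq$ possible edges. Every other site lies in a pattern and carries exactly $q$. Also $\#M\le2u$. If at least $u/4$ sites are extremal, the trivial bound suffices, since each of them carries only one edge. So we may assume that the windows cover at least $u/2$ bonds.

Call $j\in M$ \emph{good} if every window meeting its core has level at most $2m_j$. If $j$ is not good, there is $j'\in M$ with $m_{j'}>2m_j$ and $|j-j'|\le3m_{j'}$. Iterating, we reach a good site $j''$ with $|j-j''|\le6m_{j''}$. Hence the intervals $[j-9m_j,j+9m_j]$, for $j$ good, cover all the windows. By the Vitali covering lemma there is a set $M'$ of good sites whose intervals are disjoint and satisfy
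$$
\sum_{j\in M'}18m_j\ge\frac13\cdot\frac u2.
$$

A window that meets the core of $j\in M'$ has its centre within $5m_j$ of $j$ and lies in $[j-9m_j,j+9m_j]$. So no factor depends on two of the chosen cores. Split each difference $\Delta_{j,m_j}$ with $j\in M\setminus M'$ into its two terms, and fix all edges outside the chosen cores. The remaining sum is a product over $j\in M'$ of sums to which Lemma \ref{lem:noise} applies, times factors that we bound trivially.

The core of $j$ contributes $C^{m_j}b^{3m_j/2}\le C^{m_j}q^{2m_j}b^{-m_j/2}$. Since $u/108\le\sum_{j\in M'}m_j\le u$, the lemma follows.
\end{proof}

Patterns can be much longer than $u$, so it is important that their lengths cause no loss in the next count.

\begin{lem}\label{lem:count}
Let $\Gamma$ have length $n$ and size $u\ge1$, and let $w_1,\dots,w_k$ be the patterns of its essential occurrences, in order. Then $k\le u+1$, there are at most $4u$ noisy sites, and $n\le2u+\sum_r|w_r|$. Every level is at most $u$, and the levels at the noisy sites of essential occurrences sum to at most $u$. For given $u$ and $w_1,\dots,w_k$ there are at most $C^u$ clusters.
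\end{lem}

\begin{proof}
An occurrence has no extremal edge, and its only noisy site is the second. So every window meets it in an initial or a final segment. Thus in an essential occurrence the bonds outside $U$ form a single interval, which we call its gap. The bonds that leave an occurrence belong to $U$ by \eqref{eq:cover}, so $k\le u+1$. Every site outside the essential occurrences touches $U$. This gives the bounds on $n$ and on the number of noisy sites.

All bonds of a window lie in $U$, so levels are at most $u$. The right half of a window centred in an essential occurrence stays inside that occurrence. These right halves are disjoint, which bounds the sum of their levels.

Finally, list in order the at most $2u$ sites touching $U$. For each one record its type, whether it is a left or a right endpoint of a maximal window, and on which sides it adjoins a gap. There are at most $C^u$ such records. The patterns $w_1,\dots,w_k$ then determine the contents of the gaps. A family of intervals none of which contains another is determined by its sets of left and right endpoints. So the record determines $\Gamma$.
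\end{proof}

\subsection{Solving for the controls}

A cluster of size zero and length $n\ge2$ consists of a single pattern, with level $0$ and $c_j=1$ at its noisy site. It has $q^n$ words. By \eqref{eq:flat}, a control pattern $w$ of height $l$ therefore contributes exactly $\frac13g_w(y-l)$ to $D_n(g)(y)$. We write
\begin{equation}\label{eq:split}
D_n^{v,v'}(g)(y)=\frac13\sum_{l=0}^{4(n-3)}g_{w(n,v,v',l)}(y-l)+\cE_n^{v,v'}(g)(y),
\end{equation}
where $\cE$ collects the single parameter patterns and the clusters of positive size. We have $\cE(0)=0$, and by Lemma \ref{lem:support} the function $\cE_n(g)$ is supported in $J_n$.

For each $n\ge3$ choose a smooth partition of unity $(\zeta_{n,l})_{0\le l\le4(n-3)}$ on $\R$, with uniformly bounded $C^2$ norms. We take $\zeta_{n,l}$ supported in $l+[1,3]$, except that the first support extends to $-\infty$ and the last to $+\infty$. Define
$$
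(\cR\cE)_{w(n,v,v',l)}(y)=3\,\big(\zeta_{n,l}\,\cE_n^{v,v'}\big)(y+l).
$$
These functions are supported in $[1,3]$. Split $g=(g^c,g^p)$ into its control and parameter parts. By \eqref{eq:split}, all the equations $D_n(g)=0$ follow from
\begin{equation}\label{eq:fixed}
g^c=-\cR\cE(g^c,g^p).
\end{equation}

\begin{lem}\label{lem:contract}
If $N$ is large, then for $\|g\|,\|\tilde g\|\le1$,
$$
\|\cR\cE(g)-\cR\cE(\tilde g)\|\le\tfrac12\|g^c-\tilde g^c\|+C\|g^p-\tilde g^p\|.
$$
\end{lem}

\begin{proof}
A summand $G$ of $\cE_n(g)-\cE_n(\tilde g)$ supported in an interval of length $\ell$ contributes at most $C(1+\ell)2^n\|G\|_{H^2}$ to the left side. By Lemma \ref{lem:sobolev} with $m=0$, the single parameter patterns contribute at most $C\|g^p-\tilde g^p\|$ in total.

Let $\Gamma$ have size $u\ge1$ and essential patterns $w_1,\dots,w_k$. In \eqref{eq:cluster}, pass from $g$ to $\tilde g$ one noisy site at a time. This expresses $K_\Gamma(g)-K_\Gamma(\tilde g)$ as a sum of at most $4u$ signed measures. Each has total mass zero and is supported in an interval of length $16u$.

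Consider the term in which the changing site belongs to an occurrence of $w$, and let $G$ be $q^{-n}$ times its distribution function. Lemma \ref{lem:gain} bounds $|\tau\widehat G(\tau)|$ by a product of norms. At the changing site we use the $L^2$ bound of Lemma \ref{lem:sobolev}. At the other essential sites we use its uniform bound, with $\tilde\gamma=0$. All remaining norms are at most $1$. By Lemma \ref{lem:count}, the constants $C^{m_j+1}$ that arise have product at most $C^u$, and $2^n\le4^u\prod_r2^{|w_r|}$. Put $\mu_w=\|g_w\|_{H^2}+\|\tilde g_w\|_{H^2}$. By Plancherel's theorem the contribution of $G$ is at most
$$
(Cb^{-1/216})^u\ \|g_w-\tilde g_w\|_{H^2}\ \prod_{r=1}^k2^{|w_r|}\ {\prod_r}'\mu_{w_r},
$$
where the last product omits the changing occurrence if it is essential.

Now sum over $w_1,\dots,w_k$, using $\sum_w2^{|w|}\mu_w\le2$. If the changing occurrence is essential, the sum over its pattern gives $\|g-\tilde g\|$. Otherwise we use $\|g_w-\tilde g_w\|_{H^2}\le\|g-\tilde g\|$. By Lemma \ref{lem:count}, $k\le u+1$ and each list of patterns belongs to at most $C^u$ clusters. So the clusters of positive size contribute at most
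$$
\sum_{u\ge1}(Cb^{-1/216})^u\,\|g-\tilde g\|.
$$
Since $C$ does not depend on $N$, this is at most $\frac12\|g-\tilde g\|$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pot}]
Fix a smooth function $\kappa$ supported in $[0,4]$ and equal to $1$ near $[\frac12,\frac{23}6]$. For $s\in\ell^1$ define $g^p(s)$ by $g_{w_k^*}=-2^{-k-4}s_k\kappa$, so that $\|g^p(s)\|=\|\kappa\|_{H^2}\|s\|_1$.

For small $s$, Lemma \ref{lem:contract} shows that the right side of \eqref{eq:fixed} is a contraction of the ball $\|g^c\|\le\frac12$, and that its fixed point $g^c(s)$ is Lipschitz in $s$. Let $\phi_s$ be the potential given by $g(s)=(g^c(s),g^p(s))$. Then $Z_n(g(s))=Z_n(0)$ for all $n$, and the pressure function is constant by \eqref{eq:pressure}.

Let $p_k$ be coded by the infinite repetition of a word with skeleton $w_k^*$. This code has no extremal edges, so all cutoffs equal $1$. By \eqref{eq:Phi}, the value at the single noisy site of a period is $\xi+2^{-k-4}s_k$. The other values do not depend on $s$.
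\end{proof}

\section{Rigidity on an open dense set}

Say that $\phi\in C^\alpha(\T^2)$ is \emph{locked} on a periodic orbit $\cO$ if the invariant measure on $\cO$ maximizes the integral of every potential in a $C^\alpha$ neighbourhood of $\phi$. Let $\mathcal U$ be the open set of locked potentials. Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ} proved that, over an Anosov diffeomorphism, every potential in an open dense subset of $C^\alpha$ has a periodic maximizing measure. The potentials maximized by a given orbit form a closed set, so $\mathcal U$ is dense by Baire's theorem.

Orbits that leave and return to the maximizing set are known to govern the pressure at low temperature, see e.g.\ \cite{Le}. We show that for a locked potential the pressure function confines all their Birkhoff sums to a countable set.

Let $\phi$ be locked on $\cO$, and let $\beta$ be its average over $\cO$. For some $\epsilon>0$ and every invariant measure $\mu$,
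\begin{equation}\label{eq:lock}
\int(\beta-\phi)\,d\mu\ge\epsilon\int d(\cdot,\cO)^\alpha\,d\mu.
\end{equation}
We code $L$ by a Markov partition whose boundary misses $\cO$. The partition of Section \ref{sec:coding} will do unless $\cO=\{0\}$. In that case we replace $L$ by a power with a second fixed point, replace $\phi$ by the corresponding Birkhoff sum, and translate the partition to that fixed point. Then \eqref{eq:lock} still holds.

We identify $\cO$ with its code in the one-sided shift. Let $U_k$ be the set of sequences that agree with a point of $\cO$ in their first $k$ symbols. For large $k$ the shift maps $U_{k+1}$ bijectively onto $U_k$, and we denote the inverse by $\iota$.

\begin{lem}\label{lem:normal}
For large $k$, the lift of $\beta-\phi$ is cohomologous to a one-sided H\"older function $\Theta$ that vanishes on $U_{k+1}$ and is at least some $c>0$ elsewhere.
\end{lem}

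\begin{proof}
By Sinai's lemma \cite{Bo}, the lift is cohomologous to a one-sided H\"older function $\Theta_0$. Let $\rho$ be the minimum over all pasts of the lift of $\epsilon d(\cdot,\cO)^\alpha$. It is H\"older and vanishes only on $\cO$. By \eqref{eq:lock}, $\Theta_0-\rho$ has non-negative integral for every invariant measure. Such a function is cohomologous to a non-negative H\"older function \cite{Sa}. So $\Theta_0$ is cohomologous to some $\Theta_1\ge\rho$, and $\Theta_1=0$ on $\cO$.

Let $v=\sum_{j\ge1}\Theta_1\circ\iota^j$ on $U_k$ and $v=0$ elsewhere. Then $v\ge0$, and $\sup v\to0$ as $k\to\infty$. The function $\Theta=\Theta_1+v-v\circ\sigma$ vanishes on $U_{k+1}$. If $x\notin U_{k+1}$, then either $v(\sigma x)=0$, or $x$ is close to the finite set $\sigma^{-1}\cO\setminus\cO$, on which $\Theta_1>0$. In both cases $\Theta(x)>0$ for large $k$, and compactness gives $c$.
\end{proof}

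Write $U=U_{k+1}$ and fix $p\in\cO$. An \emph{action} of $\phi$ is a Birkhoff sum $S_n\Theta(x)$ with $x\in U$ and $\sigma^nx=p$. Equivalently, it is the sum of $\Theta$ along a two-sided code that follows $\cO$ in the far past and the far future.

Let $A$ be the closure of the set of actions. This set is countable. Indeed, a bounded action has boundedly many non-zero terms. These are values of $\Theta$ at points whose orbits make boundedly many visits to the clopen set $U^c$. Any limit of such points has the same property, and so belongs to the countable set of preimages of $\cO$. Since $A\subset\{0\}\cup[c,\infty)$, the additive semigroup $A^*$ generated by $A$ is also closed and countable.

\begin{lem}\label{lem:actions}
If $\phi'$ is locked on $\cO$ and has the pressure function of $\phi$, then every action of $\phi'$ lies in $A^*$.
\end{lem}

\begin{proof}
Consider $\cL_tf(x)=\sum_{\sigma y=x}e^{-t\Theta(y)}f(y)$ on H\"older functions, and let $\cL_\infty f=\mathbf 1_{U_k}\cdot f\circ\iota$. The operator $\cL_\infty$ permutes the values on $\cO$ cyclically, and it has spectral radius less than $1$ on the functions vanishing on $\cO$. Hence $\frac12(\id+\cL_\infty)$ has the simple eigenvalue $1$, and the rest of its spectrum lies in a smaller disc. For large $R$, the norm $\|\cL_t-\cL_\infty\|=O(|t|e^{-c\operatorname{Re}t})$ is uniformly small on
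$$
D_R=\{t:\operatorname{Re}t\ge R\log(2+|\operatorname{Im}t|)\}.
$$
So $\cL_t$ has a simple eigenvalue $\Lambda(t)$ near $1$, holomorphic on $D_R$. For real $t$ it equals $\exp(\Pt(L,t\phi)-t\beta)$. Put $Q_n(t)=2^{-n}(\id+\cL_t)^n\mathbf 1_U(p)$. By the spectral gap, both
\begin{equation}\label{eq:conv}
2\,\frac{Q_{n+1}-Q_n}{Q_n}-(\Lambda-1)\qquad\text{and}\qquad 2(Q_{n+1}-Q_n)-(\Lambda-1)Q_n
\end{equation}
tend to zero exponentially fast, uniformly on $D_R$.

To a bounded holomorphic function $G$ on $D_R$ we attach the distribution
$$
\check G(\kappa)=\frac1{2\pi i}\int_{\partial D_R}G(t)\int e^{ta}\kappa(a)\,da\,dt,\qquad\kappa\in C_c^\infty(\R).
$$
The inner integral decays faster than any power of $|t|$ on logarithmic contours. So $\check G$ is well defined, is unchanged when $R$ increases, and depends continuously on $G$ in the uniform norm. Suppose that on some right half-plane $H$ is the Laplace transform of a measure $\nu$ on $[0,\infty)$. Then $\check H=\nu$ by Fourier inversion, and $GH$ corresponds to $\check G*\nu$ by Fubini's theorem.

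Now $Q_n$ is the Laplace transform of a positive measure $\nu_n$ on $A$, with mass $1$ at $0$. Expand $1/Q_n$ as a geometric series on a half-plane far to the right. This shows that $(Q_{n+1}-Q_n)/Q_n$ is the Laplace transform of a measure on $A^*\setminus\{0\}$. By \eqref{eq:conv}, the distribution $\mathcal M$ attached to $\Lambda-1$ is supported in the closed set $A^*\setminus\{0\}$.

Use primes for the objects built from $\phi'$. The number $\beta$ is the asymptotic slope of the pressure function, so $\beta'=\beta$ and $\Lambda'=\Lambda$. Let $a>0$ be an action of $\phi'$, and suppose that it lies outside the closed set $(A^*\setminus\{0\})+A'$. Choose $\kappa\ge0$ supported off this set, with $\kappa(a)=1$. Then $(\mathcal M*\nu_n')(\kappa)=0$. By the second limit in \eqref{eq:conv}, the increments of $\nu_n'(\kappa)$ are exponentially small, so $\nu'_n(\kappa)$ is bounded.

On the other hand, an orbit segment with action $a$ can be prolonged at no cost, backwards by $\iota$ and forwards around $\cO$. The number of segments of length $n$ with action $a$ therefore tends to infinity, and so does $\nu_n'(\{a\})$. This is a contradiction.

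Taking closures, we get $A'\setminus\{0\}\subset(A^*\setminus\{0\})+A'$. Each use of this inclusion lowers an element of $A'$ by at least $c$, so $A'\subset A^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Liv\v{s}ic's theorem, the set of $s$ for which $\phi_s$ is cohomologous to $\phi_0$ is closed. For such $s$ the potential $\phi_s$ is locked. So it suffices to treat $s$ near $0$, where all $\phi_s$ are locked on one orbit $\cO$.

Fix a code that follows $\cO$ in the far past and the far future. Its action is the limit of the sums of $\beta-\phi_s$ over segments of the orbit whose ends tend to $p$. The convergence is uniform in $s$, so the action is continuous in $s$. By Lemma \ref{lem:actions} it takes countably many values, hence is constant.

Now let the code follow a given periodic orbit for $n$ periods. Its action is $n$ times the sum of $\beta-\phi_s$ over that orbit, up to an error bounded in $n$. So all periodic sums are independent of $s$, and Liv\v{s}ic's theorem applies.
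\end{proof}

\section{Application to Anosov diffeomorphisms}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\phi_s$ from Theorem \ref{thm:pot} and put $\psi_s=\phi_s-\Pt(F,\phi_0)$. These potentials have zero pressure and a common pressure function. By interpolation they depend continuously on $s$ in $C^\alpha$ for $\alpha<\alpha_0$. The realization theorem provides $T_s$ and $h_s$. After conjugating $T_s$ by a toral automorphism, we may assume that $h_s$ is homotopic to the identity. The positive Lyapunov exponent at $h_s(p_k)$ is the average of $-\psi_s$ over the orbit of $p_k$. This gives the first three assertions.

If $T_s$ and $T_{s'}$ are $C^1$ conjugate, then $\psi_{s'}\circ H$ is cohomologous to $\psi_s$ for some homeomorphism $H$ commuting with $F$. Such homeomorphisms are affine \cite{Wa}, and the powers of $F$ have finite index among them. They therefore act on cohomology classes through a finite group.

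Choose $s^0$ so that the stabilizer of the class of $\psi_{s^0}$ has minimal cardinality. Failure of cohomology is detected by one periodic orbit, so it is an open condition. Hence, for $s,s'$ in a small ball $B$ about $s^0$, any $H$ as above stabilizes the class of $\psi_{s^0}$. Taking $s=s'$ and using minimality, we see that all the classes $\psi_s$, $s\in B$, have the same stabilizer. So $H$ fixes the class of $\psi_{s'}$, and $\psi_{s'}$ is cohomologous to $\psi_s$. Summing over the orbits of the points $p_k$ gives $s=s'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
After conjugating by a translation, we have $h\circ L=T\circ h$ with $h$ homotopic to the identity and $h(0)=0$. Let $\tilde T$ and $\tilde h$ be the lifts to $\R^2$ that fix the origin. For $k\ge1$ put
$$
M_k(x)=kx,\qquad T_k(x)=\tfrac1k\tilde T(kx),\qquad h_k(x)=\tfrac1k\tilde h(kx).
$$
Then $T_k$ is a $C^r$ diffeomorphism of $\T^2$ homotopic to $L$, and $h_k$ conjugates $L$ to $T_k$. We have $M_k\circ T_k=T\circ M_k$ and $DT_k=DT\circ M_k$. So $T_k$ is Anosov, preserves area, and satisfies $\phi^u_{T_k}=\phi^u_T\circ M_k$. Every $T$-invariant measure lifts through the finite covering $M_k$, and lifting preserves entropy. Hence $T_k$ has the pressure function of $T$.

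Each periodic orbit of $T$ lifts to periodic orbits of $T_k$ with the same exponent. So there is a least integer $n(k)$ such that the orbits of $T_k$ of period at most $n(k)$ do not all have the same exponent. This integer is an invariant of $C^1$ conjugacy.

Given $n$, choose $k$ such that $kp=0$ for each of the finitely many points $p$ of period at most $n$ under $L$. This is possible because these points are rational. Then $M_k(h_k(p))=h(kp)=0$, so the exponent of $T_k$ at $h_k(p)$ equals that of $T$ at $0$. Thus $n(k)>n$, and the maps $T_k$ fall into infinitely many $C^1$ conjugacy classes.
\end{proof}

If all periodic exponents of $T$ coincide, then they equal $\log\lambda$, because $\Pt(T,\phi^u_T)=0$. A $C^\infty$ map with this property is smoothly conjugate to $L$ by \cite{LMM}. So the answer to Question \ref{q} is negative for every smooth map outside the conjugacy class of the automorphism. Real-analytic examples are obtained by composing $L$ with a small shear $(x,y)\mapsto(x+\epsilon\sin2\pi y,\,y)$, which changes the exponent at the origin.

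\begin{thebibliography}{99}

\bibitem{AW} R. Adler and B. Weiss, \emph{Similarity of automorphisms of the torus}, Mem. Amer. Math. Soc. 98 (1970).

\bibitem{BPS} L. Barreira, Ya. Pesin and J. Schmeling, \emph{On a general concept of multifractality: multifractal spectra for dimensions, entropies, and Lyapunov exponents. Multifractal rigidity}, Chaos 7 (1997).

\bibitem{BS} L. Barreira and V. Saraiva, \emph{Multifractal nonrigidity of topological Markov chains}, J. Stat. Phys. 130 (2008).

\bibitem{BT} J. Bourgain and L. Tzafriri, \emph{Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis}, Israel J. Math. 57 (1987).

\bibitem{Bo} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{Ca} E. Cawley, \emph{The Teichm\"uller space of an Anosov diffeomorphism of $T^2$}, Invent. Math. 112 (1993).

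\bibitem{DDRO} J. DeWitt, S. Durham, J. Marshall Reber and T. A. O'Hare, \emph{A finite Livshits theorem and local length spectrum rigidity}, arXiv:2609.23762.

\bibitem{DK} K. Drach and V. Kaloshin, \emph{Unmarked spectral rigidity of expanding circle maps}, arXiv:2511.17452.

\bibitem{E} A. Erchenko, \emph{Flexibility of Lyapunov exponents with respect to two classes of measures on the torus}, arXiv:1909.11457.

\bibitem{Fr} J. Franks, \emph{Anosov diffeomorphisms on tori}, Trans. Amer. Math. Soc. 145 (1969).

\bibitem{GK} V. Guillemin and D. Kazhdan, \emph{Some inverse spectral results for negatively curved 2-manifolds}, Topology 19 (1980).

\bibitem{HLT} X. Hou, W. Lin and X. Tian, \emph{Complete realization of multifractal entropy spectra and pressure functions}, arXiv:2605.20617.

\bibitem{HLMXZ} W. Huang, Z. Lian, X. Ma, L. Xu and Y. Zhang, \emph{Ergodic optimization theory for a class of typical maps}, arXiv:1904.01915.

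\bibitem{KQ1} T. Kucherenko and A. Quas, \emph{Flexibility of the pressure function}, Comm. Math. Phys. 395 (2022).

\bibitem{KQ} T. Kucherenko and A. Quas, \emph{Realization of Anosov diffeomorphisms on the torus}, arXiv preprint, July 2024.

\bibitem{Le} R. Leplaideur, \emph{On the speed of convergence of the pressure function at zero temperature}, arXiv:2501.10932.

\bibitem{LMM} R. de la Llave, J. M. Marco and R. Moriy\'on (in various combinations), \emph{Invariants for smooth conjugacy of hyperbolic dynamical systems I--IV}, Comm. Math. Phys. 109, 112 (1987) and 116 (1988).

\bibitem{Na} K. Nakagawa, \emph{Continuity of isomorphisms applied to rigidity problems of entropy spectra}, arXiv:2110.05108.

\bibitem{Ne} S. Newhouse, \emph{On codimension one Anosov diffeomorphisms}, Amer. J. Math. 92 (1970).

\bibitem{PW} M. Pollicott and H. Weiss, \emph{Free energy as a dynamical invariant (or can you hear the shape of a potential?)}, Comm. Math. Phys. 240 (2003).

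\bibitem{Sa} S. V. Savchenko, \emph{Cohomological inequalities for finite topological Markov chains}, Funct. Anal. Appl. 33 (1999).

\bibitem{SW} R. Speicher and R. Woroudi, \emph{Boolean convolution}, in Free Probability Theory, Fields Inst. Commun. 12, Amer. Math. Soc., 1997.

\bibitem{Wa} P. Walters, \emph{Topological conjugacy of affine transformations of tori}, Trans. Amer. Math. Soc. 131 (1968).

\end{thebibliography}

\end{document}
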